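# The lower sigma-exponent of linear differential systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the lower sigma-exponent of a linear system with bounded coefficients, that is, the infimum of its lowest Lyapunov exponent over perturbations which decay exponentially with rate $\sigma$. The algorithm uses only the Cauchy matrix at integer times and is valid in every dimension. We prove that the infimum is attained and that a scalar recursion determines it up to the error $\sigma$, which is best possible. Then we find necessary and sufficient conditions for a function of $\sigma$ to be the lower sigma-exponent of some system. In particular, this exponent can be discontinuous. For planar systems we also compute the exact lower bound of the highest exponent.

## 1. Introduction

Lyapunov exponents of a time-varying linear system are sensitive to perturbations of its coefficients. Since the work of Perron [15] it is known that even an exponentially decaying perturbation can change them. Finding the exact bounds of such changes is one of the basic problems of the theory, see the monograph [8].

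Consider a system with a bounded piecewise continuous coefficient matrix and its perturbation

$$\dot x=A(t)x,\qquad x\in\mathbb R^n,\ t\ge0, \tag{1}$$

$$\dot y=(A(t)+Q(t))y. \tag{2}$$

Let $\lambda_1(A+Q)\le\dots\le\lambda_n(A+Q)$ be the Lyapunov exponents of (2), and let $\lambda[Q]$ be the exponent of $\|Q(t)\|$. For $\sigma>0$ the numbers

$$\nabla_\sigma(A)=\sup_{\lambda[Q]\le-\sigma}\lambda_n(A+Q),\qquad \Delta_\sigma(A)=\inf_{\lambda[Q]\le-\sigma}\lambda_1(A+Q)$$

are called the higher and the lower sigma-exponent of (1).

The higher sigma-exponent is well understood. In 1969 Izobov [5] expressed it through the Cauchy matrix $X$ of (1):

$$\nabla_\sigma(A)=\limsup_{t\to\infty}\frac{\xi_t}{t},\qquad \xi_0=0,\quad \xi_t=\max_{0\le s<t}\big(\xi_s+\ln\|X(t,s)\|-\sigma s\big), \tag{3}$$

where $s,t$ are integers. As a function of $\sigma$ it was completely described by Barabanov and Izobov [1], [10]. It is bounded, convex and constant for large $\sigma$.

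Much less is known about $\Delta_\sigma(A)$. It equals $\lambda_1(A)$ for large $\sigma$ by a theorem of Grobman [4], and its limit as $\sigma\to0$ was computed in [7]. In [9] Izobov contrasts $\Delta_\sigma$ with $\nabla_\sigma$ as regards both computation and dependence on $\sigma$, and shows that $\Delta_\sigma$ need not be Lipschitz in $\sigma$. References to earlier partial results can be found there. The exponent has attracted new attention through the anti-Perron effect, in which a system with positive exponents acquires decaying solutions [11], [2]. To our knowledge, neither an algorithm for $\Delta_\sigma(A)$ nor a description of it as a function of $\sigma$ has been found.

The two problems are not symmetric. To raise an upper limit it suffices to make a solution large at some moments. To lower it one has to keep the solution small at all moments, and the requirements at different moments compete with each other.

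Our aim is to solve both problems for $\Delta_\sigma$. The paper has two parts.

In the first part we replace the perturbation by impulses at integer times. With a time-varying Lyapunov function we show that the mirror image of (3) determines $\Delta_\sigma(A)$ up to $\sigma$. Next we prove that the infimum is attained and is left-continuous in $\sigma$. Then we obtain its exact value from a monotone iteration of Riccati recursions. The main observation is that a random combination of admissible trajectories is, up to a polynomial factor, as large as each of them at all times simultaneously. This reduces a nonconvex problem to a sequence of quadratic ones.

In the second part we prove that a function $f$ is a lower sigma-exponent if and only if it is bounded, nondecreasing, left-continuous, constant for large $\sigma$, and satisfies, for some $C$,

$$f(\sigma)-f(\tau)\le\sigma+C\ln(\sigma/\tau),\qquad 0<\tau<\sigma .$$

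Several of our tools have well-known relatives. The scalar recursion is modelled on (3), and our Lyapunov function is a time-varying analogue of the extremal norms of N. E. Barabanov [3]. The use of small turns of a solution goes back to Millionshchikov [13]. Random combinations are a standard rounding device in quadratic optimization [14], and the Riccati recursions are those of the two-filter smoother [12]. We prove all the facts that we need.

Section 2 contains the notation and two lemmas. In Section 3 we compute $\Delta_\sigma(A)$, and in Section 4 we describe it as a function of $\sigma$. Section 5 lists some open questions.

## 2. Preliminaries

We denote by $|\cdot|$ the Euclidean norm and by $\|\cdot\|$ the operator norm. Let $\|A(t)\|\le M$, so that $\|X(t,s)\|\le e^{M|t-s|}$. The exponent of a function or a sequence $u$ is

$$\lambda[u]=\limsup_{t\to\infty}\frac1t\ln|u(t)|,\qquad \ln0=-\infty .$$

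A piecewise continuous $Q$ with $\lambda[Q]\le-\sigma$ is called a *$\sigma$-perturbation*. It is bounded and integrable. The numbers $\lambda_1(A+Q)$ and $\lambda_n(A+Q)$ are the least and the greatest exponent of a nonzero solution of (2). Clearly, $\Delta_\sigma(A)$ is nondecreasing in $\sigma$ and lies in $[-M,M]$.

Sequences are indexed by $t=0,1,2,\dots$. Put

$$A_t=X(t,t-1),\qquad Dx_t=x_t-A_tx_{t-1}\quad(t\ge1),\qquad \alpha_t=\frac1{(t+1)(t+2)} .$$

Note that $\sum_{t\ge0}\alpha_t=1$. One can view $x$ as a solution of an impulsive system, which follows (1) between integer times and jumps by $Dx_t$ at time $t$.

**Definition 1.** A sequence $x$ in $\mathbb R^n\setminus\{0\}$ is called a *$\sigma$-trajectory* if $\lambda\big[\,|Dx|/|x|\,\big]\le-\sigma$.

**Lemma 1.**

(a) If $Q$ is a $\sigma$-perturbation, then the values of a nonzero solution of (2) at integer times form a $\sigma$-trajectory with the same exponent.

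(b) For every $\sigma$-trajectory $x$ there are a $\sigma$-perturbation $Q$ and a solution $y$ of (2) with $y(t)=x_t$ for all large integers $t$.

(c) Let $x$ be a $\sigma$-trajectory and $0<\tau<\sigma$. After a change of finitely many terms we have

$$|Dx_t|\le\alpha_te^{-\tau t}|x_t|,\qquad |x_t|\ge(2e^M)^{-t}|x_0|>0,\qquad t\ge1 .$$

*Proof.* (a) We have $Dy_t=\int_{t-1}^tX(t,s)Q(s)y(s)\,ds$, and $|y(s)|/|y(t)|$ is uniformly bounded for $|s-t|\le1$.

(b) Choose $t_0$ so that $|Dx_t|\le|x_t|/2$ for $t>t_0$. For such $t$ and $s\in[t-1,t)$ define

$$y(s)=X(s,t)\big(x_t-(t-s)Dx_t\big),\qquad Q(s)=\frac{X(s,t)\,Dx_t\;y(s)^{\top}}{|y(s)|^2}.$$

Then $y$ is continuous, equals $x_t$ at integers $t\ge t_0$, and solves (2). Moreover, $\|Q(s)\|\le2e^{2M}|Dx_t|/|x_t|$. On $[0,t_0)$ put $Q=0$ and extend $y$ by (1).

(c) The first inequality holds for all $t$ greater than some $t_0$. Replace $x_s$ by $X(s,t_0)x_{t_0}$ for $s<t_0$. Then it holds for all $t$, and it gives $|x_{t-1}|\le2e^M|x_t|$. ∎

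Consequently,

$$\Delta_\sigma(A)=\inf\{\lambda[x]:\ x\text{ is a }\sigma\text{-trajectory}\}. \tag{4}$$

The sum of two $\sigma$-trajectories need not be a $\sigma$-trajectory, because they may cancel each other while their jumps do not. The next lemma shows that cancellations can be avoided.

**Lemma 2.** Let $u_t,v_t,\rho_t\ge0$. Assume that for every $s\ge0$ there is a sequence $y^s$ with $|y^s_s|\ge\rho_s$ and

$$|y^s_t|\le u_t,\qquad |Dy^s_t|\le v_t\qquad\text{for all }t .$$

Then there is a sequence $x$ with

$$\tfrac12\alpha_t^2\rho_t\le|x_t|\le u_t,\qquad |Dx_t|\le v_t\qquad\text{for all }t .$$

*Proof.* Let $x=\sum_s\alpha_s\zeta_sy^s$, where the $\zeta_s$ are independent and uniformly distributed on $[-1,1]$. The upper bounds always hold.

Fix $t$ with $\rho_t>0$, and fix all $\zeta_s$ with $s\ne t$. The values of $\zeta_t$ for which $|x_t|<\frac12\alpha_t^2\rho_t$ form a set of diameter at most $\alpha_t^2\rho_t/(\alpha_t|y^t_t|)\le\alpha_t$. Thus the lower bound fails at $t$ with probability at most $\alpha_t/2$. With probability at least $1/2$ it holds for all $t$. ∎

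## 3. Computation of the lower sigma-exponent

### 3.1. Estimates in terms of a scalar recursion

For $\sigma\ge0$ define

$$\nu_0=1,\qquad \nu_t=\max_{0\le s<t}e^{-\sigma s}\nu_s\|X(s,t)\|,\qquad \delta_\sigma(A)=\lambda[1/\nu].$$

The lower estimate in the following theorem is the expected counterpart of (3). The upper estimate will be essential in Section 4.

**Theorem 1.** For all $0<\tau<\sigma$ we have

$$0\le\delta_\sigma(A)-\delta_\tau(A)\le2M\ln(\sigma/\tau), \tag{5}$$

$$\delta_\sigma(A)\le\Delta_\sigma(A)\le\delta_\sigma(A)+\sigma. \tag{6}$$

*Proof.* Unfolding the recursion, we get

$$-\ln\nu_t=\min_{0=s_0<\dots<s_k=t}\ \sum_{i=1}^k\big(\sigma s_{i-1}-\ln\|X(s_{i-1},s_i)\|\big).$$

This is a concave nondecreasing function of $\sigma\in[0,\infty)$ with values in $[-Mt,Mt]$. Hence its right derivative at $\sigma$ is at most $2Mt/\sigma$, and (5) follows by integration.

To prove (6) we introduce the norms

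$$V_t(z)=\max_{0\le s\le t}e^{-\sigma s}\nu_s|X(s,t)z|,\qquad W_t(z)=V_{t-1}(A_t^{-1}z).$$

By definition, $\max_{|z|=1}W_t(z)=\nu_t$ and $V_t(z)=\max\{W_t(z),\,e^{-\sigma t}\nu_t|z|\}$. In particular,

$$e^{-\sigma t}\nu_t|z|\le V_t(z)\le\nu_t|z|. \tag{7}$$

Let $x$ be a $\sigma$-trajectory and $0<\tau<\sigma$. Modify $x$ as in Lemma 1(c), and use $\nu_t,V_t,W_t$ with the parameter $\tau$. Then

$$V_{t-1}(x_{t-1})=W_t(x_t-Dx_t)\le W_t(x_t)+\alpha_te^{-\tau t}\nu_t|x_t|\le(1+\alpha_t)V_t(x_t).$$

Therefore $V_t(x_t)\ge|x_0|/e$, and (7) gives $\lambda[x]\ge\delta_\tau(A)$. Letting $\tau\uparrow\sigma$ and using (4) and (5), we obtain the first inequality in (6).

Now return to the parameter $\sigma$, and let $V_t(x_t)=1$ for some $t\ge1$. We claim that there is $w$ with

$$|w|\le e^{-\sigma t}|x_t|,\qquad W_t(x_t-w)=1 .$$

If $W_t(x_t)=1$, take $w=0$. Otherwise $W_t(x_t)<1$ and $e^{-\sigma t}\nu_t|x_t|=1$, so there is $w_0$ with $|w_0|=e^{-\sigma t}|x_t|$ and $W_t(w_0)=1$. By the triangle inequality, one of the numbers $W_t(x_t\pm w_0)$ is at least $1$. By continuity, the claim holds for $w=\theta w_0$ with some $|\theta|\le1$.

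Put $x_{t-1}=A_t^{-1}(x_t-w)$. Then $V_{t-1}(x_{t-1})=1$ and $Dx_t=w$. Starting at any time $m$ and going backwards, we obtain $x_0,\dots,x_m$ with

$$1/\nu_t\le|x_t|\le e^{\sigma t}/\nu_t,\qquad |Dx_t|\le e^{-\sigma t}|x_t|.$$

A diagonal subsequence as $m\to\infty$ gives an infinite sequence with these properties. It is a $\sigma$-trajectory with exponent at most $\delta_\sigma(A)+\sigma$. ∎

### 3.2. Attainability of the lower bound

We now combine a minimizing sequence of trajectories into a single one. The last statement of the proposition is needed only in Section 3.4.

**Proposition 1.** Let $\sigma>0$, $\mu\in\mathbb R$ and $\sigma/2>\varepsilon_m\downarrow0$. For every $m\ge1$ let $x^m$ be a $(\sigma-\varepsilon_m)$-trajectory with $\lambda[x^m]\le\mu+\varepsilon_m$. Then there is a $\sigma$-trajectory $x$ with $\lambda[x]\le\mu$.

If in addition $g$ is a positive sequence with $\lambda[g/|x^m|]\le0$ for all $m$, then $x$ can be chosen so that $\lambda[g/|x|]\le0$.

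*Proof.* Put $\sigma_m=\sigma-2\varepsilon_m$, $\mu_m=\mu+2\varepsilon_m$ and $L=M+\sigma+1$. By Lemma 1(c) and scaling we may assume that for all $t$

$$|Dx^m_t|\le e^{-\sigma_mt}|x^m_t|,\qquad (2e^M)^{-t}|x_0^m|\le|x^m_t|\le2^{-m}e^{\mu_mt}.$$

Define

$$r^m_t=\Big(\sum_{l\ge m}|x^l_t|^2\Big)^{1/2}\le e^{\mu_mt},\qquad P^m_t=\sum_{l\ge m}x^l_t(x^l_t)^{\top}+e^{-2Lt}I .$$

*Step 1: choice of switching times.* We have

$$e^{-2Lt}I\le P^{m+1}_t\le P^m_t\le(e^{2\mu_1t}+e^{-2Lt})I .$$

Thus the numbers $t^{-1}\ln\det P^m_t$, $t\ge1$, are bounded uniformly in $m$ and $t$. By the diagonal procedure there is an infinite set $\mathcal T$ of times along which they converge, for every $m$, to a limit $p_m$. The sequence $p_m$ is nonincreasing and bounded, so

$$0<\theta_m:=p_m-p_{m+1}+1/m\to0 .$$

All eigenvalues of $(P^{m+1}_t)^{-1}P^m_t$ are at least $1$, so each of them is at most their product. Hence

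$$P^m_t\le e^{2\theta_mt}P^{m+1}_t \tag{8}$$

for all large $t\in\mathcal T$.

Set $t_0=0$. Choose $t_m\in\mathcal T$ with $t_m>2t_{m-1}$ so that (8) holds at $t=t_m$ and

$$e^{-Lt}\le e^{-\sigma t}|x^{m+1}_t|\qquad\text{for all }t\ge t_m . \tag{9}$$

If $g$ is given, we also require $g_t\le e^{t/m}|x_t^{m+1}|$ for $t\ge t_m$. Taking traces in (8) and using (9), we get

$$r^m_{t_m}\le\sqrt{n+1}\;e^{\theta_mt_m}\,r^{m+1}_{t_m}. \tag{10}$$

*Step 2: switching.* For a square summable $c=(c_l)_{l\ge m}$ write $x^{m,c}=\sum_{l\ge m}c_lx^l$. By the Cauchy–Schwarz inequality,

$$|x^{m,c}_t|\le\|c\|\,r^m_t,\qquad |Dx^{m,c}_t|\le\|c\|\,e^{-\sigma_mt}r^m_t. \tag{11}$$

The set $\{x^{m,c}_t+e^{-Lt}z:\ \|c\|^2+|z|^2\le1\}$ is the image of the unit ball under $(P^m_t)^{1/2}$. By (8), for every $c$ there is therefore $c'=(c'_l)_{l\ge m+1}$ with

$$\|c'\|\le e^{\theta_mt_m}\|c\|,\qquad \big|x^{m+1,c'}_{t_m}-x^{m,c}_{t_m}\big|\le e^{-Lt_m}e^{\theta_mt_m}\|c\|. \tag{12}$$

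For $t\in I_m:=[t_{m-1},t_m)$ put

$$m(t)=m,\qquad r_t=r^m_t,\qquad b_t=\exp\Big(\sum_{1\le l<m}\theta_lt_l\Big).$$

Since $\theta_l\to0$ and $t_l>2t_{l-1}$, we have $\ln b_t=o(t)$.

Fix $s\in I_k$. The operator $c\mapsto x^{k,c}_s$ has rank at most $n$ and Hilbert–Schmidt norm $r_s$. So there is a unit vector $c$ with $|x^{k,c}_s|\ge r_s/\sqrt n$. Let $y^s=x^{k,c}$ on $[0,t_k)$, and continue $y^s$ to $I_{k+1},I_{k+2},\dots$ by repeated use of (12).

On every $I_m$ we then have $y^s=x^{m,c^m}$ with $\|c^m\|\le b_t$. For $m\le k$ the vector $c^m$ is $c$ extended by zeros. It follows that

$$|y^s_t|\le b_tr_t,\qquad |Dy^s_t|\le(n+2)\,b_t\,e^{-\sigma_{m(t-1)}t}\,r_t. \tag{13}$$

Indeed, if $t$ is not a switching time, this follows from (11). At $t=t_m$ we have $\|c^m\|e^{\theta_mt_m}\le b_t$, and (9)–(12) give

$$|Dy^s_t|\le\|c^m\|e^{-\sigma_mt}r^m_t+e^{-Lt}b_t\le(\sqrt{n+1}+1)\,b_t\,e^{-\sigma_mt}r_t .$$

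*Step 3: superposition.* By Lemma 2 there is a sequence $x$ which satisfies (13) and $|x_t|\ge\alpha_t^2r_t/(2\sqrt n)$. Hence $|Dx_t|/|x_t|\le e^{-\sigma t+o(t)}$, so $x$ is a $\sigma$-trajectory. The bound $r_t\le e^{\mu_{m(t)}t}$ gives $\lambda[x]\le\mu$. Finally, if $g$ is given, then $r_t\ge|x_t^{m(t)}|\ge e^{-o(t)}g_t$. ∎

**Theorem 2.** For every $\sigma>0$ there is a $\sigma$-perturbation $Q$ with $\lambda_1(A+Q)=\Delta_\sigma(A)$. The function $\sigma\mapsto\Delta_\sigma(A)$ is left-continuous.

*Proof.* Let $\mu=\lim_{\tau\uparrow\sigma}\Delta_\tau(A)\le\Delta_\sigma(A)$. By (4) there are trajectories $x^m$ as in Proposition 1. We obtain a $\sigma$-trajectory $x$ with $\Delta_\sigma(A)\le\lambda[x]\le\mu$. So both inequalities are equalities, and Lemma 1(b) provides $Q$. ∎

### 3.3. Exact algorithm

Fix $\tau>0$ and $\mu\in\mathbb R$. We construct positive sequences $\rho^0\ge\rho^1\ge\dots$, starting from $\rho^0_t=e^{\mu t}$.

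At step $m\ge1$ put, for $0\le t\le m$,

$$\beta_t=\frac{\alpha_t}{2(\rho^{m-1}_t)^2},\qquad \gamma_t=e^{2\tau t}\beta_t .$$

Run the forward and the backward recursion, for $1\le t\le m$:

$$F_0=\beta_0I,\qquad F_t=\beta_tI+\big(A_tF_{t-1}^{-1}A_t^{\top}+\gamma_t^{-1}I\big)^{-1},$$

$$G_m=0,\qquad G_{t-1}=A_t^{\top}\big((G_t+\beta_tI)^{-1}+\gamma_t^{-1}I\big)^{-1}A_t .$$

Then set

$$\rho^m_t=\min\big\{\rho^{m-1}_t,\ \|(F_t+G_t)^{-1}\|^{1/2}\big\}\quad(t\le m),\qquad \rho^m_t=\rho^{m-1}_t\quad(t>m).$$

Step $m$ consists of finitely many matrix operations with $A_1,\dots,A_m$. Denote the monotone limits by

$$\rho_t(\tau,\mu)=\lim_{m\to\infty}\rho^m_t .$$

The next lemma shows that $\rho$ is the envelope of the trajectories which stay below $e^{\mu t}$.

**Lemma 3.** Write $\rho_t=\rho_t(\tau,\mu)$.

(a) If $\sigma>\tau$ and $x$ is a $\sigma$-trajectory with $\lambda[x]<\mu$, then $\rho_t\ge c|x_t|$ for some $c>0$ and all $t$.

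(b) If $\rho_0>0$, then all $\rho_t$ are positive, and there is a $\tau$-trajectory $x$ with

$$\tfrac12\alpha_t^2\rho_t\le|x_t|\le(2/\alpha_t)^{1/2}\rho_t\qquad\text{for all }t .$$

*Proof.* With the weights of step $m$ define

$$J_m(y)=\sum_{t=0}^m\beta_t|y_t|^2+\sum_{t=1}^m\gamma_t|Dy_t|^2 .$$

For positive definite $R$ and $S$ we have

$$\min_{u+w=z}\big(\langle Ru,u\rangle+\langle Sw,w\rangle\big)=\big\langle(R^{-1}+S^{-1})^{-1}z,z\big\rangle .$$

Apply this identity inductively under the constraint $y_t=z$. The minimum of the terms of $J_m$ with indices at most $t$ is $\langle F_tz,z\rangle$, and the minimum of the remaining terms is $\langle G_tz,z\rangle$. Consequently,

$$\|(F_t+G_t)^{-1}\|^{1/2}=\max\{|y_t|:\ J_m(y)\le1\},\qquad t\le m. \tag{14}$$

(a) By Lemma 1(c) and scaling we may assume that $|x_t|\le e^{\mu t}=\rho^0_t$ and $|Dx_t|\le e^{-\tau t}|x_t|$ for all $t$. These changes affect only the constant $c$.

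If $|x_t|\le\rho^{m-1}_t$ for all $t$, then $J_m(x)\le\sum_t\alpha_t=1$, and (14) yields $|x_t|\le\rho^m_t$ for all $t$. By induction $|x_t|\le\rho_t$.

(b) Fix $s$. For every $m>s$ formula (14) provides $y_0,\dots,y_m$ with $J_m(y)\le1$ and $|y_s|\ge\rho^m_s\ge\rho_s$. Each term of $J_m(y)$ is at most $1$, so for $t\le m$

$$|y_t|\le(2/\alpha_t)^{1/2}\rho^{m-1}_t,\qquad |Dy_t|\le e^{-\tau t}(2/\alpha_t)^{1/2}\rho^{m-1}_t .$$

A diagonal subsequence as $m\to\infty$ gives a sequence $y^s$ which satisfies the assumptions of Lemma 2 with $u_t=(2/\alpha_t)^{1/2}\rho_t$ and $v_t=e^{-\tau t}u_t$.

Suppose that $\rho_{s+1}=0$. Then $y^s_{s+1}=0$ and $Dy^s_{s+1}=0$. Hence $y^s_s=0$, and so $\rho_s=0$. Thus $\rho_0>0$ implies that all $\rho_t$ are positive.

The sequence $x$ from Lemma 2 has the stated bounds, and $|Dx_t|/|x_t|$ is at most $e^{-\tau t}$ times a polynomial in $t$. ∎

Now we can state the main result of this section.

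**Theorem 3.** Let $\Lambda(\tau)=\inf\{\mu\in\mathbb R:\ \rho_0(\tau,\mu)>0\}$. Then for every system (1) and every $\sigma>0$

$$\Delta_\sigma(A)=\lim_{\tau\uparrow\sigma}\Lambda(\tau). \tag{15}$$

At every continuity point of $\sigma\mapsto\Delta_\sigma(A)$ we have $\Delta_\sigma(A)=\Lambda(\sigma)$.

*Proof.* Let $0<\tau<\sigma$. If $\rho_0(\tau,\mu)>0$, then Lemma 3(b) and the bound $\rho_t\le e^{\mu t}$ give $\Delta_\tau(A)\le\mu$. If $\mu>\Delta_\sigma(A)$, then (4) and Lemma 3(a) give $\rho_0(\tau,\mu)>0$. Hence

$$\Delta_\tau(A)\le\Lambda(\tau)\le\Delta_\sigma(A),\qquad 0<\tau<\sigma. \tag{16}$$

Together with Theorem 2 this proves (15). The last statement follows from (16) by letting $\sigma\downarrow\tau$. ∎

**Remark 1.** By Theorem 3 and Lemma 3(a), the system (2) has a nonzero solution with a negative exponent for some $\sigma$-perturbation if and only if there is $\mu<0$ with $\rho_0(\tau,\mu)>0$ for all $\tau\in(0,\sigma)$. For $\lambda_1(A)>0$ this is a criterion for the appearance of a decaying solution in the anti-Perron effect [11].

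### 3.4. The highest exponent of a planar system

For $n=2$ the same algorithm gives the exact lower bound of the other exponent,

$$\Delta^{(2)}_\sigma(A)=\inf_{\lambda[Q]\le-\sigma}\lambda_2(A+Q).$$

The corresponding problem for uniformly small perturbations was solved in [6]. Put $g(t)=(\det X(t,0))^{1/2}$.

**Theorem 4.** Let $n=2$. Then the infimum $\Delta^{(2)}_\sigma(A)$ is attained, and

$$\Delta^{(2)}_\sigma(A)=\lim_{\tau\uparrow\sigma}\ \inf\big\{\mu:\ \rho_0(\tau,\mu)>0,\ \ \lambda[g/\rho(\tau,\mu)]\le0\big\}.$$

*Proof.* Call a trajectory $x$ *dominant* if $\lambda[g/|x|]\le0$. We first show that $\Delta^{(2)}_\sigma(A)$ is the infimum of the exponents of dominant $\sigma$-trajectories.

Let $Q$ be a $\sigma$-perturbation, and let $Y$ be the fundamental matrix of (2) with $Y(0)=I$. By Liouville's formula, $\det Y(t)/g(t)^2$ lies between two positive constants. For a uniformly distributed unit vector $v$, the inequality $|Y(t)v|<\frac12\alpha_t\|Y(t)\|$ has probability at most $\alpha_t/2$. So for some $v$ it fails at all integers $t$. Since $\|Y\|^2\ge\det Y$, the solution $Y(t)v$ gives a dominant $\sigma$-trajectory. Its exponent is at most $\lambda_2(A+Q)$.

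Conversely, let $x$ be a dominant $\sigma$-trajectory. Take $Q$ and $y$ from Lemma 1(b), and put $B=A+Q$. Every solution of (2) has the form

$$z=\kappa y+\frac{w}{|y|^2}\,y^\perp,\qquad w=\det(y,z)=O(g^2),$$

where $y^\perp$ is $y$ rotated by $\pi/2$. Differentiating $\kappa=\langle y,z\rangle/|y|^2$, we get

$$\dot\kappa=w\,\big\langle(B+B^{\top})y,\,y^\perp\big\rangle/|y|^4 .$$

By dominance $\lambda[w/|y|^2]\le0$. Hence $\lambda[\kappa]\le0$ and $\lambda[z]\le\lambda[y]$, that is, $\lambda_2(A+Q)\le\lambda[x]$.

The proofs of Theorems 2 and 3 now apply to dominant trajectories. Indeed, Proposition 1 preserves dominance. Lemma 3 shows that the infimum in the statement lies between $\Delta^{(2)}_\tau(A)$ and $\Delta^{(2)}_\sigma(A)$. ∎

## 4. The lower sigma-exponent as a function of σ

For $n=1$ the lower sigma-exponent does not depend on $\sigma$. In all other dimensions it is described by the following theorem.

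**Theorem 5.** Let $n\ge2$ and $f:(0,\infty)\to\mathbb R$. There is an $n$-dimensional system (1) with $\Delta_\sigma(A)=f(\sigma)$ for all $\sigma>0$ if and only if

1. $f$ is bounded, nondecreasing and left-continuous;
2. $f$ is constant for all sufficiently large $\sigma$;
3. there is $C\ge0$ such that
$$f(\sigma)-f(\tau)\le\sigma+C\ln(\sigma/\tau),\qquad 0<\tau<\sigma. \tag{17}$$

The system can be chosen diagonal.

*Proof.* "$\Rightarrow$" Property 1 follows from Section 2 and Theorem 2. Property 3 holds with $C=2M$ by (5) and (6).

Property 2 is Grobman's theorem [4], and a rough version suffices here. Let $\sigma>4M$, and write the fundamental matrix of (2) as $Y=XZ$ with $X=X(t,0)$. Then $\dot Z=X^{-1}QXZ$, and $\|X^{-1}QX\|=O(e^{-(2M+\varepsilon)t})$ for some $\varepsilon>0$. So $Z$ has an invertible limit $Z_\infty$, and $ZZ_\infty^{-1}=I+O(e^{-(2M+\varepsilon)t})$. Hence $YZ_\infty^{-1}=(I+o(1))X$, and $\lambda_1(A+Q)=\lambda_1(A)$.

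"$\Leftarrow$" Adding a multiple of $I$ to $A$ shifts all exponents, so we may assume that $\inf f=0$. Let $H=\sup f$, and choose a positive integer $S$ with $f(S)=H$. Let $(\sigma_j)_{j\ge1}$ be a sequence of rational numbers from $(0,S]$ in which each such number occurs infinitely often. Put $f_j=f(\sigma_j)$. By left-continuity,

$$f(\sigma)=\sup\{f_j:\ \sigma_j<\sigma\}. \tag{18}$$

With $K=2\max\{C,H,1\}$ we have

$$f(\sigma)\ge f_j-\sigma_j-K(1-\sigma/\sigma_j),\qquad 0<\sigma<\sigma_j. \tag{19}$$

For $\sigma\ge\sigma_j/2$ this follows from (17), since $\ln(\sigma_j/\sigma)\le2(1-\sigma/\sigma_j)$. For $\sigma<\sigma_j/2$ the right-hand side is negative.

*Construction of the system.* Let $N_j$ be the least odd integer with $N_j\sigma_j\ge8K$. Then $N_j\sigma_j\le8K+2S$. Choose positive multiples $T_j$ of $2N_j$ with $T_{j+1}\ge9jT_j$. We define continuous functions $\varphi_1,\varphi_2$, which vanish outside the intervals $E_j=[T_j,8T_j]$, and put

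$$A=\operatorname{diag}(\dot\varphi_1,\dot\varphi_2,\dots,\dot\varphi_2).$$

For an interval $I$ let $h_I$ be the function which vanishes at the endpoints of $I$, equals $1$ at its midpoint and is linear on both halves. For $I\subset E_j$ and $i\in\{1,2\}$ we use two patterns on $I$:

- a *dip of coordinate $i$*: $\ \varphi_i(t)=-\sigma_j\,t\,h_I(t)$ and $\varphi_{3-i}(t)=0$;
- a *peak of coordinate $i$*: $\ \varphi_i(t)=f_j\,t\,h_I(t)$ and $\varphi_{3-i}(t)=(f_j-\sigma_j)\,t\,h_I(t)$.

Divide $[T_j,2T_j]$ into $N_j$ equal intervals and place on them short dips of the coordinates $1,2,1,\dots,2,1$. On the following six intervals of length $T_j$ place, in this order,

$$\text{dip of }2,\quad\text{peak of }2,\quad\text{dip of }2,\quad\text{dip of }1,\quad\text{peak of }1,\quad\text{dip of }1 .$$

The midpoints of all these intervals are integers. On the short dips $|\dot\varphi_i|\le\sigma_j(1+4N_j)$, and elsewhere $|\dot\varphi_i|\le17(H+S)$. So $A$ is bounded and piecewise continuous. Note also that

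$$|\varphi_1(t)-\varphi_2(t)|\le\sigma_jt,\qquad t\in E_j. \tag{20}$$

*Proof of $\Delta_\sigma(A)\ge f(\sigma)$.* Let $Q$ be a $\sigma$-perturbation and $y$ a nonzero solution of (2). Since $A=0$ between the intervals $E_j$ and $Q$ is integrable,

$$\ln|y(T_j)|=O(T_{j-1})=o(T_j).$$

Fix a rational $\tau\in(0,S]$ with $\tau<\sigma$, and consider only those $j$ for which $\sigma_j=\tau$. With $X=X(t,0)$, the function $z=X^{-1}y$ satisfies $z(T_j)=y(T_j)$ and $\dot z=X^{-1}QXz$. By (20), on $E_j$ we have $\|X^{-1}QX\|\le e^{\tau t}\|Q(t)\|$, and the right-hand side is integrable on $[0,\infty)$. Hence, uniformly on $E_j$,

$$z(t)=y(T_j)+o(|y(T_j)|),\qquad j\to\infty .$$

Some coordinate of $y(T_j)$ is at least $|y(T_j)|/\sqrt n$ in modulus. Let $t$ be the midpoint of the peak of the corresponding function $\varphi_i$. For large $j$ we get

$$|y(t)|\ge e^{f(\tau)t}\,|y(T_j)|/(2\sqrt n).$$

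Thus $\lambda[y]\ge f(\tau)$, and (18) gives the claim.

*Proof of $\Delta_\sigma(A)\le f(\sigma)$.* We construct a $\sigma$-trajectory

$$x_t=\big(c_1e^{\varphi_1(t)},\ c_2e^{\varphi_2(t)},\ 0,\dots,0\big)$$

with $|x_t|\le2e^{f(\sigma)t}$. The coefficients $c_1,c_2\in[0,1]$ start at $1$ and change only at midpoints of dips. At the beginning of every $E_j$ they will have a common value $c>0$.

If $\sigma_j\le\sigma$, we make no changes on $E_j$. Then $|x_t|\le2e^{f_jt}\le2e^{f(\sigma)t}$ there.

Let $\sigma_j>\sigma$, and put $q=e^{(\sigma_j-\sigma)T_j}>1$. Suppose that at the midpoint $t$ of a dip of coordinate $i$ we have $c_{3-i}>0$. If we change $c_i$ so that its old and new values both lie in $[0,qc_{3-i}]$, then

$$|Dx_t|\le q\,c_{3-i}\,e^{-\sigma_jt}\le e^{-\sigma t}c_{3-i}\le e^{-\sigma t}|x_t| .$$

All the changes below are of this kind.

At each short dip set $c_i:=c_{3-i}/q$. Since $N_j$ is odd, after these dips we have

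$$c_1=c':=cq^{-N_j},\qquad c_2=qc' .$$

At the four long dips set successively $c_2:=0$, $\ c_2:=c'$, $\ c_1:=0$, $\ c_1:=c'$. Thus $E_j$ ends with $c_1=c_2=c'>0$.

Outside the peaks we have $\varphi_1,\varphi_2\le0$, so $|x_t|\le2$. During the peak of coordinate $i$ we have $c_i=0$ and $c_{3-i}=c'\le q^{-N_j}$. Using $t\le8T_j$, $N_j\sigma_j\ge8K$, (19) and $f\ge0$, we obtain

$$\frac1t\ln|x_t|\le\max\{f_j-\sigma_j,0\}-K(1-\sigma/\sigma_j)\le f(\sigma).$$

So $x$ is a $\sigma$-trajectory with $\lambda[x]\le f(\sigma)$, and (4) completes the proof. ∎

We illustrate the theorem with two discontinuous functions.

**Example 1.** Let $a>0$, and let $f(\sigma)=0$ for $\sigma\le1$ and $f(\sigma)=a$ for $\sigma>1$. Condition (17) holds if and only if $a\le1$. So this function is a lower sigma-exponent exactly when $a\le1$. In general, (17) shows that the jump of $\Delta_\sigma(A)$ at a point $\sigma$ is at most $\sigma$.

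**Example 2.** Enumerate the rational numbers of $(0,1)$ as $q_1,q_2,\dots$ and put $f(\sigma)=\sum_{q_k<\sigma}2^{-k}q_k$. Since $0\le f(\sigma)\le\sigma$, condition (17) holds with $C=0$. Hence there is a planar system whose lower sigma-exponent is discontinuous at every rational point of $(0,1)$.

### 4.1. Relations between different lower bounds

Theorem 1 is sharp. For the system of Example 1 with $a=1$, the estimates (6) and the continuity of $\delta_\sigma$ force $\delta_1(A)=0$. Thus the lower estimate in (6) is an equality at $\sigma=1$, while $\Delta_\sigma(A)-\delta_\sigma(A)\to1$ as $\sigma\downarrow1$. So the term $\sigma$ in (6) cannot be replaced by $\kappa\sigma$ with $\kappa<1$. On the other hand, (6) shows that $\delta_\sigma(A)$ and $\Delta_\sigma(A)$ have the same limit as $\sigma\to0$.

Sigma-perturbations are sometimes defined by the stronger condition $\|Q(t)\|\le C_Qe^{-\sigma t}$. The infimum of $\lambda_1(A+Q)$ over this class lies between $\Delta_\sigma(A)$ and $\lim_{\tau\downarrow\sigma}\Delta_\tau(A)$. By Theorem 3 it equals $\Lambda(\sigma)$ at all continuity points of $\Delta_\sigma(A)$, hence for all but countably many $\sigma$.

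## 5. Concluding remarks and open questions

We have obtained for the lower sigma-exponent the two results that were known for the higher one: an algorithm in terms of the Cauchy matrix (Theorem 3) and a complete description as a function of $\sigma$ (Theorem 5). Like (3), the algorithm involves passages to the limit and is not a finite procedure. We have also shown that the bound is attained and have found sharp scalar estimates for it.

Our method treats one solution at a time. It gives the exact lower bounds of both exponents in the plane, but those of $\lambda_2,\dots,\lambda_n$ for $n\ge3$ remain open. It would also be of interest to find the exact bound for the class $\|Q(t)\|\le C_Qe^{-\sigma t}$ at the jump points of $\Delta_\sigma(A)$.

## References

[1] E. A. Barabanov, Properties of the highest σ-exponent, *Differ. Uravn.* 18 (1982), 739–744.

[2] E. A. Barabanov, V. V. Bykov and A. V. Ravcheev, On the anti-Perron effect in the class of linear exponentially decaying perturbations, International Workshop QUALITDE-2025, Tbilisi.

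[3] N. E. Barabanov, Lyapunov indicator of discrete inclusions I, *Autom. Remote Control* 49 (1988), 152–157.

[4] D. M. Grobman, Characteristic exponents of systems near to linear ones, *Mat. Sb.* 30(72) (1952), 121–166.

[5] N. A. Izobov, The highest exponent of a linear system with exponential perturbations, *Differ. Uravn.* 5 (1969), 1186–1192.

[6] N. A. Izobov, The minimal exponent of a two-dimensional linear differential system, *Differ. Uravn.* 13 (1977), 848–858.

[7] N. A. Izobov, Exponential exponents of a linear system and their calculation, *Dokl. Akad. Nauk BSSR* 26 (1982), 5–8.

[8] N. A. Izobov, *Lyapunov Exponents and Stability*, Cambridge Scientific Publishers, 2012.

[9] N. A. Izobov, Non-Lipschitz lower sigma-exponents of linear differential systems, International Workshop QUALITDE-2016, Tbilisi.

[10] N. A. Izobov and E. A. Barabanov, The form of the highest σ-exponent of a linear system, *Differ. Uravn.* 19 (1983), 359–362.

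[11] N. A. Izobov and A. V. Il'in, On the existence of linear differential systems with all positive characteristic exponents of the first approximation and with exponentially decaying perturbations and solutions, *Differ. Uravn.* 57 (2021), 1450–1457.

[12] D. C. Fraser and J. E. Potter, The optimum linear smoother as a combination of two optimum linear filters, *IEEE Trans. Automat. Control* 14 (1969), 387–390.

[13] V. M. Millionshchikov, A proof of the attainability of the central exponents of linear systems, *Sibirsk. Mat. Zh.* 10 (1969), 99–104.

[14] A. Nemirovski, C. Roos and T. Terlaky, On maximization of quadratic form over intersection of ellipsoids with common center, *Math. Program.* 86 (1999), 463–473.

[15] O. Perron, Die Ordnungszahlen linearer Differentialgleichungssysteme, *Math. Z.* 31 (1930), 748–766.
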